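\documentclass{article}
\usepackage{fullpage,amsmath,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\hN}{\mathsf{N}}
\newcommand{\hE}{\mathsf{E}}
\newcommand{\hS}{\mathsf{S}}
\newcommand{\hW}{\mathsf{W}}

\title{Computation using Slidable Tiles under Arbitrary Global Forces,\\ and the Complexity of Every Tilt Cycle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the tilt models of motion planning, a global force moves all polyominos on a board in the same direction, either maximally (Full-Tilt) or by one unit (Single-Step). We show that computation in these models does not need a reliable control signal. We construct a board, containing singletons and one domino, that simulates a space-bounded Turing machine without error under \emph{every} sequence of commands, in both models. The machine advances one step per $O(1)$ correct rotations, whatever happens between them, and one step per $O(1)$ expected commands under random shaking. We then classify all deterministic cycles in both models. If a cycle satisfies a simple monotonicity condition, then occupancy, vacancy, relocation, and reconfiguration are in P for arbitrary polyominos. For every other cycle, all four problems are PSPACE-complete. In particular, they are PSPACE-complete in the Single-Step model for the rotation $\langle u,r,d,l\rangle$ with a single domino. This lowers the proven cycle length from 280 to 4, which is optimal unless P $=$ PSPACE. These results answer questions of Avila-Jimenez et al.\ (ITCS 2026) on robustness, on the shortest hard cycle, and on which cycles are easy.
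\end{abstract}

\section{Introduction}
The tilt model~\cite{IROS13,Becker19} describes particles that cannot be addressed individually. They lie on a grid with fixed walls, and an external force such as gravity or a magnetic field pushes all of them up, right, down, or left. If the force repeats a fixed cycle, it acts as a clock, and the board becomes an autonomous machine. This paper determines which clocks can drive such a machine, and shows that the clock need not be accurate.

\paragraph{Motivation and Previous Work.}
Becker et al.~\cite{Becker19} built logic gates and counters driven by a repeated cycle. Avila-Jimenez et al.~\cite{ITCS26} simulated space-bounded Turing machines under the Full-Tilt rotation $\langle u,r,d,l\rangle$, using singletons and one domino. They deduced that occupancy, vacancy, relocation, and reconfiguration are PSPACE-complete for that cycle. They transferred these results to the Single-Step model with a cycle of length 280, and announced length 40 without proof.

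These boards are designed for one exact cycle, which left two basic matters open in~\cite{ITCS26}. The first is whether a board can correct deviations from its intended cycle. The second is which Single-Step cycles are easy, and how short a cycle can be while remaining PSPACE-complete or supporting general computation.

\subsection{Our Focus and Results}
We resolve both matters with one construction. Table~\ref{tab} summarizes the complexity results.

\begin{table}[t]\centering\small\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|c|c|c|c|c|}\hline
Model & Cycle & All four problems & Non-singleton pieces & Ref.\\ \hline\hline
FT & $\langle u,r,d,l\rangle$ & PSPACE-C & one domino & \cite{ITCS26}\\ \hline
SS & $\langle u^{70},r^{70},d^{70},l^{70}\rangle$ & PSPACE-C & one domino & \cite{ITCS26}\\ \hline\hline
SS & $\langle u,r,d,l\rangle$ & \textbf{PSPACE-C} & one domino & Thm.~\ref{thm:four}\\ \hline
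FT, SS & every non-monotone cycle & \textbf{PSPACE-C} & one domino (two for occupancy) & Thm.~\ref{thm:dich}\\ \hline
FT, SS & every monotone cycle & \textbf{P} & arbitrary & Thm.~\ref{thm:dich}\\ \hline
\end{tabular}
\caption{Occupancy, vacancy, relocation, and reconfiguration under a repeated cycle, in the Full-Tilt (FT) and Single-Step (SS) models. New results are in bold.}\label{tab}
\end{table}

\paragraph{Turing Machine Simulation.}
Our simulation (Section~\ref{sec:tm}) remains correct when an adversary inserts, deletes, reorders, shortens, or prolongs commands. Errors can only delay it. The same board works in both models and takes $O(1)$ rotations per machine step. With eight dominos, one board makes progress under every sequence that keeps producing all four directions, in a sense made precise below. The price is an area of $O(n^2)$ for a tape of length $n$, compared with $O(n)$ in~\cite{ITCS26}.

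\paragraph{Complexity: All Cycles.}
We give a condition on a cycle, checkable by inspection, that separates P from PSPACE-complete (Section~\ref{sec:cx}). The condition differs between the models. For example, $\langle u,d,r,l\rangle$ is easy in both, and $\langle u,r,d,r,u,l\rangle$ is hard in both. The cycle $\langle d,d,u,r,r,l\rangle$ is easy in Full-Tilt but hard in Single-Step. The shortest hard Single-Step cycles are exactly the two rotations of length four.

\subsection{Additional Related Work}
When the command sequence may be chosen freely, PSPACE-completeness results are known for both models~\cite{SODA20,CCCG20}, including recent ones for hole-free boards~\cite{Simple26}. Our signals are empty cells in an otherwise full board. The fact that such a cell moves under single steps as a particle does under full tilts is the duality of~\cite{Fill25}; see also~\cite{CCCG20}. Fekete et al.~\cite{Automata26} simulate finite automata by single particles, and prove a generalization of occupancy NP-hard for deterministic cycles in both models. Becker et al.~\cite{Becker19} observed that a clock needs all four directions if gates are to be reused. From~\cite{ITCS26} we take the ideas of using one domino as the tape head and of repeating the finite control at every tape cell.

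\section{Preliminaries}\label{sec:pre}

\textbf{Boards and Pieces.} A \emph{board} is a rectangle of \emph{open} and \emph{blocked} cells, surrounded by blocked cells. A \emph{configuration} places non-overlapping polyominos, called \emph{pieces}, on open cells. Pieces translate but never rotate or bond. A \emph{hole} is an open cell covered by no piece. A \emph{segment} is a maximal horizontal or vertical run of open cells.

\textbf{Steps and Tilts.} A \emph{step} in direction $\delta\in\{u,r,d,l\}$ translates by one unit the maximal set of pieces that can move together without causing an overlap. A \emph{tilt} repeats the step until nothing moves. A \emph{command} is a step in the Single-Step model and a tilt in the Full-Tilt model. Thus a statement about all step sequences covers both models.

\textbf{Problems.} Fix a model and a nonempty word $w$ of commands, the \emph{cycle}. Given a configuration, we repeat $w$ forever and inspect the board after each command. \emph{Occupancy} asks whether a given cell is ever covered, and \emph{vacancy} whether it is ever a hole. \emph{Relocation} asks whether a given piece ever reaches a given place. \emph{Reconfiguration} asks whether a given configuration ever appears, where pieces of equal shape are interchangeable. All four are in PSPACE by simulation with a counter.

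\textbf{Blocks and Traces.} A \emph{block} of a command sequence is a maximal run of commands on one axis. The blocks of a cycle are taken cyclically. Holes travel against the force, so we give their directions separate names: the commands $u,r,d,l$ send holes $\hS,\hW,\hN,\hE$ (south, west, north, east). The \emph{heading} of a block is the hole direction of its last command. The \emph{trace} of a sequence is the list of its headings, which alternate between the axes. A \emph{round} is a stretch of the trace containing all four letters.

\textbf{Turing Machine.} A machine $\mathcal M$ has states $0,\dots,s-1$, symbols $0,\dots,g-1$, and tape cells $1,\dots,n$. A transition $\Delta(q,a)=(q',b,\varepsilon)$ writes $b$ and moves the head by $\varepsilon=\pm1$. We assume that the head stays on the tape, and that after deciding its input the machine shuttles between two cells forever. Its run is $K_0,K_1,\dots$. Constants in $O(\cdot)$ may depend on $\mathcal M$.

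\medskip
As long as only one axis is used, the pieces move independently.

\begin{lemma}\label{lem:axis}
Fix a configuration and an axis. Each piece has an interval of positions along this axis with the following property. In any sequence of steps on this axis, each step moves the piece one unit, unless the piece is already at the end of its interval in the direction of the step.
\end{lemma}
\begin{proof}
Take the vertical axis, and let $y_p$ be the displacement of piece $p$. Regard the blocked cells as one more piece, whose displacement is fixed to $0$. Whenever a cell of $p$ lies below a cell of $q$ in the same column with $h$ cells between them, impose $y_p-y_q\le h$. Integer solutions of this system have no overlap. Conversely, the first step to violate a constraint would create an overlap. So a step $u$ takes $y$ to the greatest solution between $y$ and $y+\mathbf 1$.

The solutions are closed under coordinatewise minimum and maximum, so there is a greatest solution $y^+$ and a least solution $y^-$. The vector $y+\mathbf 1$ satisfies all constraints except possibly the upper bounds imposed by blocked cells. Hence $\min(y+\mathbf 1,y^+)$ is a solution, and it is the result of $u$. Symmetrically, $d$ yields $\max(y-\mathbf 1,y^-)$. The interval of $p$ is $[y_p^-,y_p^+]$.
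\end{proof}

We call the ends of the interval the \emph{extremes} of the piece, and their distance its \emph{slack}. The slack is at most the number of holes in any one segment on that axis that the piece meets. If all slacks are at most one, \emph{a block has the same effect as its last step alone}.

Consider in particular a board with singletons and one horizontal domino, and a block during which each segment on its axis has at most one hole. Each hole jumps to the end of its segment in the direction of the heading, and the pieces that it passes shift back by one cell. The domino needs attention only in vertical blocks. If just one of its two vertical segments has a hole, it cannot move and stops that hole as a wall would. If both have a hole on the same side of it, the two holes pass it together and shift it by one cell.

\section{Turing Machine Simulation under Arbitrary Commands}\label{sec:tm}

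A \emph{type} is a triple $\tau=(\lambda,\lambda',\mu)\in\{\hE,\hW\}^3$. A stretch of a trace is \emph{$\tau$-good} if it contains the letters $\hE$ and $\hW$ and the consecutive pairs $\lambda\hN$, $\lambda'\hS$, and $\hS\mu$. For example, the trace of the clockwise rotation is $\hS\hW\hN\hE\,\hS\hW\hN\hE\cdots$, which is good for $\tau=(\hW,\hE,\hW)$.

\begin{theorem}\label{thm:sim}
Fix a machine $\mathcal M$ and a type $\tau$. Given an initial configuration $K_0$ with tape length $n$, one can construct in polynomial time a board of size $O(n^2)$, with singletons and one domino, that has the following properties.
\begin{enumerate}
\item After every finite sequence $z$ of steps, the board displays a configuration $K_{T(z)}$ of the run. The index $T$ starts at $0$ and grows by $0$ or $1$ from the end of one block to the end of the next.
\item If the trace of $z$ contains $R$ disjoint $\tau$-good stretches, then $T(z)\ge\lfloor R/c\rfloor$, where $c$ depends only on $\mathcal M$.
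\end{enumerate}
\end{theorem}

Here ``displays'' refers to a fixed rule that reads a machine configuration from the positions of the holes and the domino. It is given in Section~\ref{sec:arb}.

\paragraph{Design.}
The board is full except for $2n+2$ holes, called \emph{tokens}. No segment contains two of them, so only the trace matters. The tokens follow one-way routes that all have the same sequence of turns. They therefore wait together and advance together, and they recover a common clock from any trace. Two tokens drive a pair of conveyor belts, which carry the domino east and west. Each tape cell owns two more tokens, whose routes store its symbol. When the domino arrives, it deflects these two tokens. They then move it between the belts at times chosen so that it reaches the next tape cell in the next state.

\subsection{Simulation Construction}\label{sec:con}

\paragraph{Schedule.}
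Let $\rho$ be a word over $\{\hN,\hE,\hS,\hW\}$ that starts with a horizontal letter, alternates between the axes cyclically, and contains all four letters. Put $\sigma=\rho^{20}=\sigma_0\cdots\sigma_{L-1}$. Positions modulo $L$ are \emph{phases}, and one pass through $\sigma$ is a \emph{beat}. Number the copies of $\rho$ from $0$. In copies $2,6,10,14,18$, respectively, choose five \emph{event} phases:
\[
\text{probe }(\hS),\qquad \text{drop }(\hN),\qquad \text{raise }(\hS),\qquad \text{upper belt }(\hW),\qquad \text{lower belt }(\hE).
\]
The \emph{window} of an event phase $t$ consists of the phases $t-1,\dots,t+2$. A whole copy of $\rho$ lies between any two cyclically consecutive windows. The drop phase, the raise phase, and the phase after the probe phase are \emph{untailed}. All other phases are \emph{tailed}.

For Theorem~\ref{thm:sim}, take $\rho=\lambda\hN\lambda'\hS\mu\hN\hE\hS\hW\hN$. Use its first $\hN$ for the drop, and its first $\hS$ for the probe and for the raise. Section~\ref{sec:ss} uses another $\rho$.

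\paragraph{Lanes.}
A \emph{lane} of phase $t$ will be drawn as a segment pointing in direction $\sigma_t$. Its last cell is its \emph{head}. It has a \emph{successor} of phase $t+1$, and its head is a cell of the successor, called an \emph{entry} of the successor. A lane of an untailed phase has one entry and begins there. A lane of a tailed phase begins behind all its entries, in a \emph{pocket}: a cell whose two side neighbors are blocked. Certain lanes, the \emph{probes}, also have a second successor, a \emph{stop lane}, which is entered from an interior cell of the probe.

\paragraph{Times and Columns.}
Put $U=2s+10$ and $C=6sgU$. One machine step takes a \emph{period} of $4C$ beats, numbered from $0$. Number the triples $(q,a,j)$, where $j\in\{0,1\}$, by $e(q,a,j)\in[0,2sg)$. Number the pairs $(q,a)$ by $e(q,a)\in[2sg,3sg)$. For $\Delta(q,a)=(q',b,\varepsilon)$, put
\begin{equation}\label{eq:m}
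m=2C-\varepsilon C/2+q-q',\qquad\text{so that}\qquad C<m<3C\quad\text{and}\quad 4C-2m=\varepsilon C+2(q'-q).
\end{equation}
Tape cell $i$ has the following gadgets.
\begin{center}
\begin{tabular}{l|l|l|l}
Gadget & Index $e$ & Beat & Column\\ \hline
probe $(i,q,a,j)$ & $e(q,a,j)$ & $Ue$ & $iC+2q+Ue$\\
drop $(i,q,a)$ & $e(q,a)$ & $Ue$ & $iC+2q+Ue$\\
raise $(i,q,a)$ & $e(q,a)$ & $Ue+m$ & $iC+2q+Ue-m$
\end{tabular}
\end{center}
Modulo $C$, the column of a raise is $U(e+3sg)+q+q'$. So each gadget column is a multiple of $U$, different for different gadgets, plus an offset in $[0,2s-2]$. Any two gadget columns are therefore at least $12$ apart. All lie between $-2C$ and $(n+2)C$. Every probe beat precedes every drop beat, and the last beat of the period has no gadget. Drops and raises are called \emph{lifts}, and each consists of two lanes, numbered $0$ and $1$.

\paragraph{Routes.}
The lanes form the following routes. No two routes share a lane.
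\begin{itemize}
\item Two \emph{belt loops}, each a cycle of $L$ lanes. One contains the \emph{upper belt} as its lane of the upper belt phase. The other likewise contains the \emph{lower belt}.
\item For each $(i,a,j)$, an \emph{idle loop}, which is a cycle with one lane for each phase of each beat of the period. It contains the probes $(i,q,a,j)$ for all $q$, in the probe phases of their beats.
\item For each $(i,q,a,j)$, a \emph{branch}. It begins with the stop lane of probe $(i,q,a,j)$ and has one lane for each later phase of the period. It contains lane $j$ of the drop $(i,q,a)$ and lane $j$ of the raise $(i,q,a)$, in the corresponding phases of their beats. The successor of its last lane is the first lane of the idle loop $(i,b,j)$, where $b$ is the symbol written by $\Delta(q,a)$.
\end{itemize}
There are $O(n)$ lanes. Each belt loop carries one token, and each tape cell $i$ has two tokens, $(i,0)$ and $(i,1)$.

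\subsection{Gadgets}

We now fix the rows and columns of some lanes (Figure~\ref{fig}). Fixing the position of an entry or a head means fixing the line of the perpendicular lane that meets it. Let $D=8$, $X_0=-3C$, and $X_1=(n+3)C$.

\begin{figure}[t]\centering
\begin{minipage}{0.72\textwidth}
\begin{verbatim}
                                  . . * # # #   near entry
         # # . # . # #            # # . # # #
         # # . # . # #            . . . * # #   far entry
row 2    # # * . . # #            # # . . # #
row 1    . . D D . . .            . . . . . .
row 0    . . . . . . .            . . D D . .
         # # . # . # #            # # . . # #
\end{verbatim}
\end{minipage}
\caption{Blocked cells are \texttt{\#}, singletons are dots, tokens are \texttt{*}, and the domino is \texttt{DD}. Left: the domino has stopped a token in a probe, at the entry of an eastward stop lane. Right: two tokens have arrived eastward at a raise, and will move the domino to row 1 by going south. Distances to the entries are not to scale.}\label{fig}
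\end{figure}

\paragraph{Belts.}
The upper belt lies in row $1$, with its entry in column $X_1+D$ and its head in column $X_0$. The lower belt lies in row $0$, with its entry in column $X_0-D$ and its head in column $X_1$. The horizontal domino always lies on a belt between $X_0$ and $X_1$. When the token of that belt passes, the domino moves one cell: east on the upper belt, and west on the lower belt.

\paragraph{Probes.}
A probe in column $x$ has its entry north of the belts and its head south of them. Its stop lane consists of three cells of row $2$ and runs from column $x$ to column $x\pm2$, in the direction of its phase. A token in the probe reaches the head if the domino does not cover column $x$. If the domino covers $(x,1)$ and $(x+1,1)$, the token is stopped at $(x,2)$, the entry of the stop lane. In that case the domino does not cover the successor of the stop lane, which lies in column $x\pm 2$.

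\paragraph{Lifts.}
A lift in column $x$ has its lanes in columns $x$ and $x+1$. Both cross the belts, with their entries on one side and their heads on the other. Their two predecessors point in the same direction. Call the column that this direction reaches first \emph{near}, and the other \emph{far}. The near entry is placed farther from the belts than the far entry. If the domino covers both columns, two tokens passing through a drop move it from row $1$ to row $0$. Two tokens passing through a raise move it from row $0$ to row $1$.

\medskip
The entries and heads of all probes and lifts are placed in distinct rows that are nonzero multiples of $D$, within $O(n)$ of the belts. Lanes whose line has been chosen so far are \emph{fixed}, and the others are \emph{free}.

\subsection{Layout}

\begin{lemma}\label{lem:layout}
All lanes can be drawn on a board of size $O(n^2)$, whose open cells are the union of the lanes, so that distinct lanes are distinct segments with the stated entries, heads, and pockets. The line of each free lane lies outside the range of the fixed lines parallel to it, at distance at least $D$ from every other parallel lane.
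\end{lemma}
\begin{proof}
We first choose columns. A horizontal lane requires each of its successors to lie east or west of each of its predecessors, according to its direction. Regard these inequalities as arcs, directed west to east, of a digraph on the vertical lanes. All arcs between phases $t-1$ and $t+1$ have the same orientation. Hence a directed path moves through the phases in one sense only, and all horizontal phases that it crosses carry the same letter. In particular, it cannot cross a whole copy of $\rho$, and the digraph is acyclic.

Every fixed lane lies in a window, and a window has only two vertical phases. So a directed path between two fixed lanes is a single arc. Such an arc comes from a belt or a stop lane, and its inequality holds by construction. Place the free lanes that are reachable from a fixed lane east of all fixed columns, and the other free lanes west of all fixed columns. Arrange each group in topological order, with gaps of $D$. This satisfies every inequality. Rows are chosen in the same way; there, the arcs between fixed lanes come from probes and lifts.

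Draw each lane from its entries to its head. Extend each tailed lane backward until it is $D$ cells beyond all chosen perpendicular lines.

We check that the cell just beyond each end of a lane is blocked. This is clear for an extended end. Any other end lies on a perpendicular lane $\Lambda$. The cell beyond it could be open only if it belonged to a second lane on the same line, or to a lane on a line adjacent to that of $\Lambda$. The only lanes that share a line are the stop lanes, and they are far apart. The only lanes on adjacent lines are the two lanes of a lift and the lanes in rows $0,1,2$. Their successors are tailed, so the only lanes that end on them are the predecessors of lift lanes and of belts. There are three cases.
\begin{itemize}
\item Beyond the predecessor of a near lane is a cell of the far column. It lies behind the beginning of the far lane.
\item Beyond the predecessor of a far lane is a cell outside both columns of the lift.
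\item The predecessor of a belt ends in column $X_0-D$ or $X_1+D$, which neither the other belt nor any stop lane reaches.
\end{itemize}
In each case the cell is blocked, so every lane is a segment.

A side neighbor of an extended end could be open only in an adjacent parallel lane that is extended the same way. Lifts and stop lanes are untailed, and the belts are extended in opposite directions. So every extended end is a pocket. The $O(n)$ lines span a range of $O(n)$ on each axis.
\end{proof}

\subsection{Execution Walkthrough}

At the start of a period, the board \emph{encodes} a machine configuration with head position $i$ and state $q$ if the following hold. The west cell of the domino is at $(iC+2q,1)$. The belt tokens are on lanes of phase $0$. Each token $(i',j)$ is on the first lane of the idle loop $(i',a,j)$, where $a$ is the symbol in tape cell $i'$. Singletons cover all other open cells. The initial board encodes $K_0$, with all tokens in pockets.

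The \emph{ideal run} is the run with trace $\sigma\sigma\sigma\cdots$.

\begin{lemma}\label{lem:ideal}
In the ideal run, the board encodes $K_T$ after $T$ periods. While the machine head is at $i$, the domino stays strictly between columns $(i-3)C$ and $(i+2)C$.
\end{lemma}
\begin{proof}
Consider a period that starts with head position $i$, state $q$, and scanned symbol $a$. Each block sends every token along one lane. Tokens never share a lane, because they use disjoint sets of routes. The only vertical lanes that the domino can meet are probes, successors of stop lanes, and lift lanes.

The belt events come last in a beat. So, until its first drop, the domino is in column $iC+2q+t$ of the upper belt during the probe and lift phases of beat $t$. It covers the probe $(i',\tilde q,\tilde a,j)$ in that probe's beat exactly when $(i'-i)C+2(\tilde q-q)\in\{0,1\}$. This means $i'=i$ and $\tilde q=q$. A token visits only the probes of its own symbol. Hence exactly the two tokens of cell $i$ are stopped, and they take the branches $(i,q,a,0)$ and $(i,q,a,1)$. All other tape tokens complete their idle loops.

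The two deflected tokens are the only ones to use a lift. In beat $Ue(q,a)$, the domino covers the two columns of their drop, so they move it to the lower belt. It travels west for $m$ beats. It then covers the two columns of their raise, in the beat of that raise, so they return it to the upper belt. By~\eqref{eq:m}, it ends the period in column
\[
iC+2q+4C-2m=(i+\varepsilon)C+2q'.
\]
The two tokens then join the idle loops for $b$. The bounds on the domino's range follow from its turning columns and its final column.
\end{proof}

\subsection{Arbitrary Commands}\label{sec:arb}

\begin{proof}[Proof of Theorem~\ref{thm:sim}]
Consider a moment of the ideal run just before a tailed phase $t$. We say that the board \emph{waits} at that moment if the domino is placed as in the ideal run, every token is on the same lane of phase $t$ as in the ideal run, and one of the following holds.
\begin{enumerate}
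\item[(A)] All tokens are at entries, and the last block was perpendicular to $\sigma_t$.
\item[(B)] All tokens are in pockets.
\item[(C)] Phase $t+1$ is untailed, and all tokens are where the ideal run has them after phase $t$. That is, they are at the first cells of lanes of phase $t+1$.
\end{enumerate}
The initial board is in state (B). We show that the board waits after every block. In all three states each segment has at most one hole, so only the heading of the next block matters.

Suppose first that the next block is on the axis of $\sigma_t$. If its heading is opposite to $\sigma_t$, all tokens go to their pockets. None of them passes the domino, since a belt token or a stopped token is still on the entry side of the domino, and no other token is in a segment with it. This gives (B). If the heading is $\sigma_t$, the tokens and the domino end up as they do after phase $t$ of the ideal run. When $t+1$ is tailed, the board now waits at $t+1$ in state (A). When $t+1$ is untailed, $t$ is neither a belt phase nor a lift phase. So the domino has not moved, and we obtain (C).

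Suppose next that the block is perpendicular to $\sigma_t$. This cannot happen in (A), because blocks alternate. In (B), each hole forms a one-cell segment on this axis, and nothing moves. In (C), the heading opposite to $\sigma_{t+1}$ changes nothing, because each token is already at that end of its segment. The heading $\sigma_{t+1}$ performs phase $t+1$ of the ideal run. The board then waits at the tailed phase $t+2$, in state (A).

Every finite step sequence ends with a block, so this analysis covers every moment. Let $T(z)$ be the number of periods completed. We read the board as follows, regarding a token at an entry as lying on the lane that it is entering. The symbol in tape cell $i$ is the index $a$ of the idle loop or branch that holds token $(i,0)$. If some token $(i,0)$ is on a branch $(i,q,a,0)$, the head position and state are $i$ and $q$. Otherwise the domino is on its first eastward run of the period. Then $iC+2q$ is its column minus the number of upper belt phases completed in this period, a number determined by the lane of any tape token. By the proof of Lemma~\ref{lem:ideal}, this reading gives $K_{T(z)}$. This proves the first claim.

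A board waiting at $t$ advances at the next occurrence of the letter $\sigma_t$ if $t+1$ is tailed, and of the pair $\sigma_t\sigma_{t+1}$ otherwise. The pairs that arise are $\lambda\hN$, $\lambda'\hS$, and $\hS\mu$. So every $\tau$-good stretch completes at least one phase, and the second claim holds with $c=4CL$.
\end{proof}

\begin{corollary}\label{cor:noise}
The following hold in both models, and no command sequence causes an error on any of these boards.
\begin{enumerate}
\item A board with one domino advances $\mathcal M$ by one step per $O(1)$ disjoint occurrences of $\langle u,r,d,l,u,r,d,l\rangle$, whatever commands lie between them. Under independent uniformly random commands, it takes $O(1)$ expected commands per machine step.
\item For every cycle whose trace contains all four letters, a board with one domino advances $\mathcal M$ by one step per $O(1)$ cycles.
\item There is one board with eight dominos, consisting of eight simulations of $\mathcal M$, with the following property. After any command sequence with $R$ disjoint rounds, one of the simulations has completed $\lfloor R/O(1)\rfloor$ steps.
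\end{enumerate}
\end{corollary}
\begin{proof}
For (1), take $\tau=(\hW,\hE,\hW)$. Each occurrence contributes the $\tau$-good stretch $\hS\hW\hN\hE\hS\hW\hN$ to the trace. Eight random commands form an occurrence with probability $4^{-8}$. For (2), choose $\lambda$, $\lambda'$, and $\mu$ as neighbors of an $\hN$ and an $\hS$ in the cyclic trace. For (3), place the boards of all eight types side by side. Any stretch containing three disjoint rounds is good for some type, as the neighbors of an $\hN$ and an $\hS$ in the middle round show. So some type has at least $\lfloor R/3\rfloor/8$ disjoint good stretches.
\end{proof}

\section{Complexity Results}\label{sec:cx}

Let $\delta$ be a command. A block on the axis of $\delta$ is \emph{$\delta$-monotone}
\begin{itemize}
\item in the Full-Tilt model, if it ends with $\delta$;
\item in the Single-Step model, if each of its suffixes contains $\delta$ at least as often as the opposite command.
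\end{itemize}
A cycle is \emph{monotone} if, for some $\delta$, all its blocks on the axis of $\delta$ are $\delta$-monotone. This includes every cycle that omits a command.

\begin{theorem}\label{thm:dich}
Fix either model and a cycle $w$. If $w$ is monotone, then occupancy, vacancy, relocation, and reconfiguration are in P for arbitrary polyominos. Otherwise, all four are PSPACE-complete. Hardness holds with singletons and one domino for vacancy, relocation, and reconfiguration, and with singletons and two dominos for occupancy.
\end{theorem}

The next three subsections prove the theorem. We may apply a symmetry of the square to both the cycle and the board. We may also shift $w$ cyclically, by applying a prefix of the command sequence to the input in advance.

\subsection{Monotone Cycles}

Say that all vertical blocks are $u$-monotone, and shift $w$ so that it starts at the beginning of a block if it uses both axes. We first show that a vertical block never lowers a piece. In Full-Tilt, it leaves each piece at its upper extreme. In Single-Step, consider the suffix after the last step $u$ that fails to move the piece, or the whole block if there is no such step. By Lemma~\ref{lem:axis}, the piece starts this suffix no lower than it started the block. Every $u$ of the suffix raises it, and the suffix has at least as many $u$'s as $d$'s.

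On a board with $A$ cells, at most $A^2$ vertical blocks therefore change the configuration. Among the first $(A^2+1)A$ cycles, there are $A$ consecutive ones that contain no such block. During these cycles, Lemma~\ref{lem:axis} applies to the horizontal commands. Each cycle acts on the position of each piece by a fixed nondecreasing self-map of an interval with at most $A$ points. The iterates of such a map form a monotone sequence, which is constant after $A-1$ iterations. So the last of these cycles maps the configuration to itself, and the run repeats from then on. Simulating $O(A^3)$ cycles decides all four problems.

\subsection{Cycles with All Four Headings}\label{sec:targets}

Suppose the trace of $w$ contains all four letters. Fix a polynomial-space machine for a PSPACE-complete language, and use the board of Corollary~\ref{cor:noise}(2). Arrange that, on acceptance, the machine fills its tape with $0$, moves to cell $1$, and spends one step in a reserved state $q^*$. Call this machine configuration $K^*$.

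Let $\Lambda$ be the lane of phase $0$ in the last beat of the branch $(1,q^*,0,0)$, and let $h$ be its head. The lane $\Lambda$ is horizontal, and both it and its successor are free and tailed. A token visits these two lanes if and only if the machine accepts. They are the two segments through $h$, so the singleton at $h$ does not move before that visit.

\paragraph{Vacancy and Relocation.}
When the token traverses $\Lambda$, it vacates $h$ and shifts the singleton from $h$ to the preceding cell of $\Lambda$. These are the two targets.

\paragraph{Reconfiguration.}
At the end of that block, the board is in the configuration that the ideal run reaches from the encoding of $K^*$ after $(4C-1)L+1$ phases. We compute this configuration in polynomial time and use it as the target. It has a hole at $h$, so it appears only if the machine accepts.

\paragraph{Occupancy.}
Replace the singletons of $\Lambda$ at distances $2$ and $3$ from $h$ by a second domino. Open the cell $o$ directly above the cell at distance $2$, and leave it empty. No vertical lane uses these columns, and the other three neighbors of $o$ are blocked. The new domino cannot move vertically, since its cell at distance $3$ has blocked cells above and below. So $o$ stays empty until the token traverses $\Lambda$. This shifts the new domino to distances $3$ and $4$ and puts a singleton below $o$. The next command $u$ fills $o$.

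\medskip
A Full-Tilt cycle is non-monotone exactly when its trace contains all four letters. So Theorem~\ref{thm:dich} is proved for Full-Tilt.

\subsection{The Single-Step Model}\label{sec:ss}

It remains to treat non-monotone Single-Step cycles with a \emph{one-sided} axis, meaning an axis on which all blocks end with the same command. A lone hole can travel only one way along such an axis. We send it the other way with the help of extra holes.

\begin{lemma}\label{lem:rev}
Suppose all blocks of $w$ on some axis end with $\delta$, but not all are $\delta$-monotone. Then there are an integer $k\ge1$ and a block $v^*$ on this axis with the following properties.
\begin{enumerate}
\item[(a)] Every block on this axis leaves in place any piece that has slack at most $k$ and is at its $\delta$-extreme.
\item[(b)] If a piece has slack $k+1$ and is at distance $0$ or $1$ from its $\delta$-extreme, then $v^*$ leaves it at distance exactly $1$.
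\end{enumerate}
\end{lemma}
\begin{proof}
Number the positions of a piece with slack $p$ by $0,\dots,p$, with $p$ at the $\delta$-extreme. Let $f_{v,p}$ be the action of a block $v$ given by Lemma~\ref{lem:axis}. By induction on the steps, $f_{v,p}(x)$ is nondecreasing in both $x$ and $p$.

All blocks satisfy $f_{v,1}(1)=1$. Take a block $v$ that is not $\delta$-monotone, and let $p\ge|v|$. Starting from $p$, every step opposite to $\delta$ moves the piece. Some suffix of $v$ has a majority of such steps, so $f_{v,p}(p)<p$. Let $k+1$ be the least $p$ for which some block $v^*$ has $f_{v^*,p}(p)<p$. Then (a) holds by minimality, and (b) follows from
\[
k=f_{v^*,k}(k)\le f_{v^*,k+1}(k)\le f_{v^*,k+1}(k+1)\le k.\qedhere
\]
\end{proof}

\paragraph{Reversed Lanes.}
A \emph{reversed} lane points in direction $\delta$, against the heading of all blocks on its axis. Its first $k$ cells hold extra holes, called \emph{residents}. Without a token, its pieces are at their $\delta$-extremes with slack at most $k$. By (a), every block on the axis leaves them in place.

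With a token at its entry, its pieces have slack $k+1$. Those ahead of the token are at distance $0$ from their $\delta$-extremes, and those behind it are at distance $1$. By (b), after $v^*$ they are all at distance $1$. So the residents are back in place, the token is at the head, and the pieces that it passed have shifted back by one cell. This is exactly the effect of an ordinary lane.

\paragraph{Schedule.}
By symmetry, assume that all horizontal blocks end with $l$, and so have heading $\hE$. If the vertical axis is also one-sided, assume that its blocks have heading $\hS$. Shift $w$ so that it starts at the beginning of a horizontal block. As $w$ is not monotone, Lemma~\ref{lem:rev} applies to each one-sided axis, with its own $k$ and $v^*$.

Let $\rho$ list the headings of the blocks of $www$, with up to two changes. In the second copy of $w$, give the vertical block $v^*$, if there is one, the letter $\hN$. In the third copy, give the horizontal block $v^*$ the letter $\hW$. The phases arising from these changes are \emph{reversed}, and all their lanes will be reversed lanes.

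Now $\rho$ contains all four letters. Choose the probe and the raise at an $\hS$ from the first copy of $w$, and the other events at any suitable letters. Then phases $0$ and $1$, the probe phase, the phase after it, and the raise phase are not reversed. If the drop phase is reversed, the phase before it has letter $\hE$.

\paragraph{Layout.}
Build the board as in Section~\ref{sec:tm}, with $D$ increased by the larger value of $k$. All reversed phases are already tailed, except possibly the drop phase. If it is reversed, extend its lanes backward like tailed lanes, except that the far lane of each drop is extended by exactly $k$ cells. Since $D>k+1$, this short extension stops well before the row of the near entry. The proof that lanes are segments is therefore unchanged.

Put the residents in place. The side neighbors of a resident are blocked, except in a far drop lane. There, each resident is the east cell of a two-cell horizontal segment, whose west cell is a singleton of the near lane.

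\paragraph{Execution.}
We claim that each block performs the next phase of the ideal run and restores all residents. By induction, at the start of the block the tokens are on lanes of that phase and the residents are in place. The segments on the block's axis that contain both holes and pieces are of four kinds.
\begin{itemize}
\item An ordinary lane with a token has one hole, and the heading of the block is the direction of the lane. It behaves as before.
\item A reversed lane with a token occurs only when the block is $v^*$. It behaves like an ordinary lane by Lemma~\ref{lem:rev}(b).
\item A reversed lane without a token is unchanged by Lemma~\ref{lem:rev}(a).
\item A two-cell segment at a far drop lane is unchanged, because every horizontal block ends with $l$.
\end{itemize}
The domino does not affect this analysis. On a belt it is one of the pieces of the lane. If it meets two vertical lanes, they belong to one lift and have equally many holes on each side of it. It then has the same interval as two singletons in its place would have. If it meets only one vertical lane, its other segment has no hole, so it acts as a wall. That lane is then a probe, which is not reversed, or a lane without a token, to which (a) still applies if it has residents. This proves the claim.

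The lane $\Lambda$ and its successor have phases $0$ and $1$, so they are not reversed. At the start of a block, they contain no hole other than the accepting token. Hence all four reductions of Section~\ref{sec:targets} apply, with the residents included in the reconfiguration target. This completes the proof of Theorem~\ref{thm:dich}.\qed

\subsection{The Shortest Cycle}

For the rotation, the second domino can be avoided.

\begin{theorem}\label{thm:four}
In the Single-Step model with the cycle $\langle u,r,d,l\rangle$, occupancy, vacancy, relocation, and reconfiguration are PSPACE-complete with singletons and one domino. Among cycles of length at most four, all four problems are in P except for the clockwise and counterclockwise rotations.
\end{theorem}
\begin{proof}
A non-monotone cycle contains all four commands. If it has length four and is not a rotation, it has one block on each axis. A block consisting of two opposite commands is monotone for its last command. With Theorem~\ref{thm:dich}, this proves everything except hardness of occupancy with one domino.

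Let the machine use cells $1,\dots,n$, and let it walk to cell $n+4$ of a lengthened tape if it accepts. Put $x^*=(n+3)C-6$. This column is at least $6$ away from every gadget column. By Lemma~\ref{lem:ideal}, the domino reaches it if and only if the machine accepts.

Before extending the tailed lanes in Lemma~\ref{lem:layout}, choose new columns $x_1<x_2<x_3$ west of all others. Also choose a new row $y_0$ south of all others, and new rows $y_1<y_2$ north of all others, keeping gaps of $D$. Open the six straight runs that join consecutive points of
\[
(x_3,y_1),\ (x_1,y_1),\ (x_1,y_2),\ (x^*,y_2),\ (x^*,y_0),\ (x_2,y_0),\ (x_2,y_1),
\]
and open the cell $o=(x_3,y_1+1)$. Each new run is a segment and meets the old lanes only in crossings. Fill the new cells with singletons, except for holes at $o$, $(x_3,y_1)$, and $(x^*,y_2)$.

Under $u,r,d,l$, the last two holes move as follows:
\[
\begin{array}{ccccccccc}
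(x_3,y_1)&\to&(x_3,y_1)&\to&(x_1,y_1)&\to&(x_1,y_2)&\to&(x^*,y_2),\\
(x^*,y_2)&\to&(x^*,y_0)&\to&(x_2,y_0)&\to&(x_2,y_1)&\to&(x_3,y_1).
\end{array}
\]
They exchange places and never rest on an old lane, so they do not disturb the simulation. The cell below $o$ is empty whenever $u$ is applied, so $o$ stays empty.

If the machine accepts, the domino first reaches column $x^*$ on the upper belt, and it is still there at the next command $u$. It stops the second hole at $(x^*,2)$. During the following $r,d,l$, the first hole leaves row $y_1$ and no hole enters that row. The next $u$ then pushes a singleton into $o$.
\end{proof}

\section{Conclusion and Future Work}
A board of slidable tiles can compute without error under any sequence of global commands, at a constant cost per machine step when the commands are rotations or random. For repeated cycles, monotonicity is the only obstruction to PSPACE-completeness in either model, and four single steps suffice. Several questions remain.

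\begin{itemize}
\item Corollary~\ref{cor:noise}(3) uses eight dominos to make progress under every sequence with infinitely many rounds. Is one domino enough?
\item Is occupancy PSPACE-complete with one domino for every non-monotone cycle?
\item Our simulation permutes the singletons freely. Does the classification also hold for reconfiguration with individually labeled pieces?
\item We allow arbitrary errors in the global signal, but all pieces obey the same signal. Can a board also tolerate pieces that occasionally fail to move?
\end{itemize}

\end{document}
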